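\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem*{statementH}{Statement H}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{cons}[subsubsection]{Construction}
\newtheorem{recollect}[subsubsection]{Recollections}
\newtheorem{fact}[subsubsection]{Fact}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\HP}{\mathbb{H}\mathrm{P}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\KU}{\mathrm{KU}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

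\title{Equivariant Poincar\'e spaces with a single fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hilman, Kirstein and Kremer generalise a theorem of Atiyah--Bott and Conner--Floyd as follows: for $p$ an odd prime, a compact $C_{p^k}$--Poincar\'e space which is connected, orientable and of positive dimension cannot have contractible fixed points. We show that this statement holds exactly when $k\leq 1$. For every odd $p$ and every $k\geq 2$, we construct a finite counterexample with underlying homotopy type $\HP^2\#(S^1\times S^7)$, and we locate the error in the original argument. We then give a short proof of the statement for $k\leq 1$. The same proof works for all $k$ under a K--theoretic orientability hypothesis which smooth actions satisfy.
\end{abstract}

\tableofcontents

\section{Introduction}

The fixed points of a periodic map on a closed manifold constrain one another. A basic instance was conjectured by Conner and Floyd, and proved by Atiyah--Bott \cite{AB68} and Conner--Floyd \cite{CF66}: a cyclic group of odd prime power order cannot act smoothly with exactly one fixed point on a closed, connected, orientable manifold of positive dimension. Both proofs use the tangent bundle. It is natural to ask whether Poincar\'e duality alone would be enough.

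Hilman, Kirstein and Kremer \cite{HKK24} develop a theory of equivariant Poincar\'e spaces in which this question can be posed. Their article culminates in the following affirmative answer.

\begin{statementH}[{\cite[Thm.~H and Thm.~5.2.2]{HKK24}}]
Let $p$ be an odd prime and $G=C_{p^k}$. If $X$ is a compact $G$--Poincar\'e space and $X^e$ is connected, $\bbZ$--orientable and of formal dimension $d>0$, then $X^G\not\simeq\ast$.
\end{statementH}

The aim of this work was to find a simpler proof of Statement H. That cannot be done at full strength, because \emph{the statement is false for every $k\geq 2$}. We prove this, and give a short proof of the remaining cases and of a corrected statement for all $k$. From \cite{HKK24} we use only definitions.

\vspace{1mm}
\noindent\textbf{Notations and conventions:} Groups are finite, categories are $\infty$--categories, and pushouts are homotopy pushouts. A $G$--space is \emph{finite} if it is equivalent to a finite $G$--CW complex, and \emph{compact} if it is a retract of a finite one. The underlying space of $X$ is $X^e$, and its Borel construction is $X_{hG}$. When $G=C_{p^k}=\langle g\rangle$ with $k\geq 1$, we put
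\[ m=p^{k-1},\qquad \zeta=\exp(2\pi i/p^k),\qquad \omega=\zeta^m, \]
and write $\lambda^r$ for the representation on $\bbC$ in which $g$ acts by $\zeta^r$.

\subsection*{A space with a single fixed point}

\begin{alphThm}[Theorem~\ref{thm:counterexample}]\label{alph:counterexample}
Let $p$ be an odd prime, $k\geq 2$ and $G=C_{p^k}$. There is a finite $G$--Poincar\'e space $X$ with $X^e\simeq \HP^2\#(S^1\times S^7)$ and $X^G\simeq\ast$.
\end{alphThm}

We start from a linear action on $\HP^2$ with three fixed points. Two of them have tangential weights $(m,m,1,1)$ and $(m,m,1-m,1+m)$. These representations are not isomorphic, but their unit spheres are $G$--homotopy equivalent because
\[ (1-m)(1+m)\equiv 1 \pmod{p^k}. \]
We remove a disc around each of the two points and glue the boundary spheres together by this equivalence. Poincar\'e duality survives the gluing, and one fixed point is left.

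\subsection*{The corrected theorem}

For a ring spectrum $R$, we call a $G$--Poincar\'e space $X$ \emph{Borel $R$--orientable} if its Spivak fibration, regarded as a stable spherical fibration over $X_{hG}$, is $R$--orientable. Let $\KU_p$ denote $p$--complete complex K--theory.

\begin{alphThm}[Theorem~\ref{thm:obstruction}]\label{alph:obstruction}
Statement H holds for $k\leq 1$. It holds for every $k$ if $X$ is in addition Borel $\KU_p$--orientable.
\end{alphThm}

The proof applies the integration map of $X$ to a single relation supplied by the localisation theorem. It needs no induction on $k$, and none of the Brauer quotients, degree theory or gluing classes of \cite{HKK24}. The theorem of Atiyah--Bott and Conner--Floyd is still a special case.

The two theorems turn on the same congruence. With ordinary cohomology, our proof of Theorem~\ref{alph:obstruction} needs the Euler class of $\lambda^m$ to be nonnilpotent. This is so for $k=1$. For $k\geq2$ its square vanishes, since $p^k$ divides $m^2$.

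\subsection*{Relations to other work}

The method behind Theorem~\ref{alph:obstruction} is classical, and we claim no novelty for it. Localisation for actions of $C_p$ on Poincar\'e duality spaces was studied by Bredon \cite{Bre73}. The closest work is that of Hanke and Puppe \cite{HP06}, who combine Gysin maps and localisation in complex oriented Borel theories to extend results of Browder \cite{Bro87} to topological manifolds. Our orientability hypothesis and our choice of K--theory follow theirs. They also observe that localised ordinary cohomology carries no information for $C_{p^2}$.

The ingredients of Theorem~\ref{alph:counterexample} are familiar too. The equivalence of spheres comes from Whitehead's homotopy classification of lens spaces \cite{Whi41}. Cancelling two fixed points with matching tangent representations by a handle is a standard smooth construction. The gluing argument is Wall's \cite[Thm.~2.1]{Wal67}, carried out equivariantly; see \cite{KK25} for related decompositions of $G$--Poincar\'e spaces. Lemma~\ref{lem:unique}, Corollary~\ref{cor:recognition} and Lemma~\ref{lem:boundary} are cases of \cite[Prop.~3.2.5, Thm.~4.2.10, Prop.~4.4.2]{HKK24}, which we reprove. We know of no earlier counterexample to Statement H.

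\subsection*{Organisation of the paper}

In \S\ref{sec:prelim} we recall the definitions and prove the gluing principle. In \S\ref{sec:existence} we prove Theorem~\ref{alph:counterexample} and identify the step of \cite{HKK24} that fails. In \S\ref{sec:obstructions}, which depends only on \S\ref{subsec:spivak} apart from its final corollary, we prove Theorem~\ref{alph:obstruction}.

\section{Preliminaries}\label{sec:prelim}

In this section $G$ is any finite group. We recall Spivak data in \S\ref{subsec:spivak} and reduce equivariant duality to duality on fixed points in \S\ref{subsec:fixed}. In \S\ref{subsec:gluing} we apply this to manifolds glued along a homotopy equivalence.

\subsection{Spivak data}\label{subsec:spivak}

\begin{recollect}[Local systems]
For a $G$--space $Z$, let $\Sp_G^Z$ be the category of local systems of genuine $G$--spectra on $Z$, written $\mathrm{Fun}_G(\underline Z,\underline{\Sp})$ in \cite{HKK24}. The functor $Z\mapsto\Sp_G^Z$ takes $G/H$ to $\Sp_H$, and takes colimits to limits of symmetric monoidal categories. The constant system functor $Z^*\colon\Sp_G\to\Sp_G^Z$ has a left adjoint $Z_!$ (homology) and a right adjoint $Z_*$ (cohomology), both satisfying Mayer--Vietoris. For $Z=G/H$ they are induction and coinduction. For a trivial action they are the ordinary colimit and limit.

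We usually omit restrictions of local systems from the notation. Given $N\to Z$, put
\[ (Z,N)_!F=\cofib(N_!F\to Z_!F),\qquad (Z,N)_*F=\fib(Z_*F\to N_*F). \]
The projection formula and the counit define the cap product
\[ \cap\colon Z_!\xi\otimes Z_*F\simeq Z_!(\xi\otimes Z^*Z_*F)\longrightarrow Z_!(\xi\otimes F). \]
It is natural in $Z$, in the sense of the formula $f_*(a)\cap b=f_*(a\cap f^*b)$, and it has the usual relative versions.
\end{recollect}

\begin{defn}[{\cite[\S4.1]{HKK24}}]\label{defn:poincare}
A \emph{Spivak datum} on $Z$ is a pair $(\xi,c)$ with $\xi\in\Sp_G^Z$ and $c\colon\sphere_G\to Z_!\xi$. It is \emph{Poincar\'e} if $\xi$ is invertible and
\[ c\cap-\colon Z_*F\longrightarrow Z_!(\xi\otimes F) \]
is an equivalence of $K$--spectra for all $K\leq G$ and $F\in\Sp_K^Z$. We call $Z$ a \emph{$G$--Poincar\'e space} if it has such a datum. Its underlying space has \emph{formal dimension $d$} if the underlying nonequivariant local system $\xi^e$ has fibres $\sphere^{-d}$.
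\end{defn}

\begin{lem}[Uniqueness]\label{lem:unique}
If $(\xi,c)$ and $(\xi',c')$ are Poincar\'e data on $Z$, there is an equivalence $\xi\simeq\xi'$ which carries $c$ to $c'$.
\end{lem}

\begin{proof}
Under the identification $[\xi,F]\cong\pi_0^GZ_*(\xi^{-1}\otimes F)$, capping with $c$ is the map
\[ [\xi,F]\longrightarrow\pi_0^GZ_!F,\qquad u\longmapsto Z_!(u)\circ c. \]
This map is therefore bijective. So $(\xi,c)$ corepresents $\pi_0^GZ_!$ on the homotopy category of $\Sp_G^Z$. The same holds for $(\xi',c')$, and the Yoneda lemma applies.
\end{proof}

\subsection{Passing to fixed points}\label{subsec:fixed}

\begin{fact}[{\cite[Ch.~II]{LMS86}, \cite[Prop.~3.3.10]{Sch18}}]\label{fact:phi}
The geometric fixed point functors $\Phi^H\colon\Sp_G\to\Sp$, for $H\leq G$, are symmetric monoidal, preserve colimits, and are jointly conservative. They satisfy $\Phi^H\Sigma^\infty Y\simeq\Sigma^\infty Y^H$. Induction and coinduction agree, and $\Phi^G$ annihilates spectra induced from proper subgroups.
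\end{fact}

For $F\in\Sp_G^Z$, we write $\Phi^HF$ for the local system $Z^H\xrightarrow{F}\Sp_H\xrightarrow{\Phi^H}\Sp$.

\begin{lem}\label{lem:phi}
For finite $Z$ there are natural equivalences
\[ \Phi^HZ_!F\simeq (Z^H)_!\Phi^HF,\qquad \Phi^HZ_*F\simeq (Z^H)_*\Phi^HF, \]
under which $\Phi^H$ takes the cap product of $Z$ to that of $Z^H$.
\end{lem}

\begin{proof}
After restricting, we may assume that $H=G$. The space $Z$ is obtained from $Z^G$ by attaching finitely many cells with proper isotropy. Hence the cofibres of
\[ (Z^G)_!F\to Z_!F\qquad\text{and}\qquad Z_*F\to (Z^G)_*F \]
are finite extensions of spectra induced or coinduced from proper subgroups, and $\Phi^G$ inverts both maps. By naturality of the cap product we may thus replace $Z$ by $Z^G$. Now $Z_!$ and $Z_*$ are a finite colimit and a finite limit. The claims follow since $\Phi^G$ is exact and symmetric monoidal.
\end{proof}

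\begin{cor}\label{cor:recognition}
Let $(\xi,c)$ be a Spivak datum on a finite $G$--space $Z$, with $\xi$ invertible. If $(\Phi^H\xi,\Phi^Hc)$ is a nonequivariant Poincar\'e datum on $Z^H$ for every $H\leq G$, then $(\xi,c)$ is Poincar\'e.
\end{cor}

\begin{proof}
Let $F\in\Sp_K^Z$. By Lemma~\ref{lem:phi}, the map $c\cap-$ of Definition~\ref{defn:poincare} becomes an equivalence under $\Phi^H$ for each $H\leq K$. These functors are jointly conservative.
\end{proof}

\subsection{Gluing smooth manifolds}\label{subsec:gluing}

\begin{cons}[Pontryagin--Thom data]\label{cons:PT}
Let $A$ be a compact smooth $G$--manifold. Both $A$ and $\partial A$ are finite $G$--spaces \cite{Ill78}. Let $\nu_A=\sphere^{-TA}$, an invertible object of $\Sp_G^A$. Choose a neat equivariant embedding of $A$ in $V\times[0,\infty)$, for some representation $V$. Collapsing onto a tubular neighbourhood and desuspending by $V\oplus\mathbb R$ gives
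\[ c_A\colon\sphere_G\longrightarrow(A,\partial A)_!\nu_A. \]
Over the boundary we have $\Sigma\nu_A|_{\partial A}\simeq\nu_{\partial A}$, and the connecting map $\partial$ sends $c_A$ to $\pm c_{\partial A}$. The $H$--fixed points of the embedding and of its tubular neighbourhood are an embedding and a tubular neighbourhood of $A^H$. Therefore $(\Phi^H\nu_A,\Phi^Hc_A)\simeq(\nu_{A^H},c_{A^H})$.
\end{cons}

The only duality theorem we import is the nonequivariant one.

\begin{fact}[{Poincar\'e--Lefschetz duality, \cite[\S\S18.6, 19.6]{MS06}}]\label{fact:lefschetz}
For a compact smooth manifold $A$ and a local system of spectra $F$ on $A$, capping with $c_A$ gives equivalences
\[ A_*F\simeq(A,\partial A)_!(\nu_A\otimes F),\qquad (A,\partial A)_*F\simeq A_!(\nu_A\otimes F). \]
\end{fact}

\begin{lem}\label{lem:boundary}
For a closed smooth $G$--manifold $M$, the datum $(\nu_M,c_M)$ is Poincar\'e. In particular, for a compact smooth $G$--manifold $A$, both data $(\Sigma\nu_A|_{\partial A},\pm\partial c_A)$ on $\partial A$ are Poincar\'e.
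\end{lem}

\begin{proof}
Apply Fact~\ref{fact:lefschetz} to each $M^H$, and then Corollary~\ref{cor:recognition}.
\end{proof}

\begin{prop}[Gluing]\label{prop:gluing}
Let $A$ and $B$ be compact smooth $G$--manifolds, and let $\psi\colon\partial B\to\partial A$ be a $G$--homotopy equivalence. Then $X=A\cup_\psi B$ is a finite $G$--Poincar\'e space.
\end{prop}

\begin{proof}
Put $N=\partial B$, and map it to $A$ by $\psi$. Then $X$ is the pushout of $A\leftarrow N\to B$, so it is finite. By Lemma~\ref{lem:boundary}, and since $\psi$ is an equivalence, both $(\Sigma\nu_B|_N,\partial c_B)$ and $(\Sigma\nu_A|_N,-\partial c_A)$ are Poincar\'e data on $N$. Lemma~\ref{lem:unique} gives an equivalence $\nu_B|_N\simeq\nu_A|_N$ under which $\partial c_A+\partial c_B=0$. It glues $\nu_A$ and $\nu_B$ to an invertible object
\[ \xi\in\Sp_G^X\simeq\Sp_G^A\times_{\Sp_G^N}\Sp_G^B. \]
By excision, the pair $(X,N)$ yields a cofibre sequence
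\[ X_!\xi\longrightarrow(A,N)_!\xi\oplus(B,N)_!\xi\xrightarrow{\ \partial+\partial\ }\Sigma N_!\xi. \]
Hence $(c_A,c_B)$ lifts to a class $c\colon\sphere_G\to X_!\xi$.

We claim that $(\xi,c)$ is Poincar\'e. Applying $\Phi^H$ gives a datum of the same kind on $X^H=A^H\cup_{\psi^H}B^H$: its local system restricts to $\nu_{A^H}$ and $\nu_{B^H}$, and its class lifts $(c_{A^H},c_{B^H})$. By Corollary~\ref{cor:recognition}, it suffices to show that any such datum is Poincar\'e when the group is trivial. In that case, excision and naturality of the cap product give a map of fibre sequences
\[
\begin{tikzcd}
(A,N)_*F\rar\dar["c_A\cap-"'] & X_*F\rar\dar["c\cap-"'] & B_*F\dar["c_B\cap-"]\\
A_!(\xi\otimes F)\rar & X_!(\xi\otimes F)\rar & (B,N)_!(\xi\otimes F)
\end{tikzcd}
\]
for each local system $F$. The outer maps are equivalences by Fact~\ref{fact:lefschetz}, and so the middle one is too.
\end{proof}

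\section{Single fixed points: existence}\label{sec:existence}

Throughout this section, $p$ is an odd prime, $k\geq2$ and $G=C_{p^k}$. We build the counterexample in \S\ref{subsec:example}, and compare it with the argument of \cite{HKK24} in \S\ref{subsec:gap}.

\subsection{The counterexample}\label{subsec:example}

\begin{thm}\label{thm:counterexample}
There is a finite $G$--Poincar\'e space $X$ with $X^e\simeq\HP^2\#(S^1\times S^7)$ and $X^G\simeq\ast$. In particular, Statement H fails for $G$, with $d=8$.
\end{thm}

We shall use the representations
\[ U=\lambda^m\oplus\lambda^m,\qquad T_0=U\oplus\lambda\oplus\lambda,\qquad T_1=U\oplus\lambda^{1-m}\oplus\lambda^{1+m}. \]
None of them has a nonzero fixed vector. The unit spheres $S(T_0)$ and $S(T_1)$ have the same underlying space $S^7\subset\bbC^4$.

\begin{lem}\label{lem:spheres}
There is a $G$--homotopy equivalence $\theta\colon S(T_0)\to S(T_1)$ of degree $+1$.
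\end{lem}

\begin{proof}
The join of the self--maps $z\mapsto z^{1-m}$ and $w\mapsto w^{1+m}$ of the circle is a $G$--map
\[ S(\lambda\oplus\lambda)\longrightarrow S(\lambda^{1-m}\oplus\lambda^{1+m}) \]
of degree $1-m^2$. As $1\pm m$ is prime to $p$, the group acts freely on both $3$--spheres, and it preserves their orientations. Choose a small $3$--disc in the source whose translates are disjoint. Alter the map on this disc, relative to its boundary, by $p^{k-2}\in\pi_3(S^3)$, and extend equivariantly to the translates. This raises the degree by $p^k\cdot p^{k-2}=m^2$.

The resulting $G$--map $f$ has degree $1$. It is thus a homotopy equivalence between free $G$--CW complexes, and hence a $G$--homotopy equivalence. Let $\theta$ be the join of $\mathrm{id}_{S(U)}$ and $f$.
\end{proof}

\begin{cons}[An action on $\HP^2$]
We use homogeneous coordinates with $[q_0:q_1:q_2]=[q_0u:q_1u:q_2u]$ for $u\in\bbH^\times$. Let $G$ act on $\HP^2$ by
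\[ g\cdot[q_0:q_1:q_2]=[q_0:\omega q_1:\zeta q_2]. \]
Identify $\bbH^2$ with $\bbC^4$ by writing each quaternion as $z+wj$. Define charts $\phi_0,\phi_1\colon\bbH^2\to\HP^2$ by
\[ \phi_0(a,b)=[2:a:b],\qquad \phi_1(a,b)=[\bar a:2:b]. \]
\end{cons}

\begin{lem}\label{lem:charts}
The charts are equivariant open embeddings $\phi_i\colon T_i\to\HP^2$, and they induce opposite orientations on $\HP^2$. The fixed points of $G$ are $\phi_0(0)$, $\phi_1(0)$ and $x=[0:0:1]$.
\end{lem}

\begin{proof}
We have $g\phi_0(a,b)=\phi_0(\omega a,\zeta b)$ and
\[ g\phi_1(a,b)=[\bar a\omega^{-1}:2:\zeta b\omega^{-1}]=\phi_1(\omega a,\zeta b\omega^{-1}). \]
Since $j\omega^{-1}=\omega j$, we also have $\zeta(z+wj)\omega^{-1}=\zeta^{1-m}z+\zeta^{1+m}wj$. This proves equivariance. The only fixed point in each chart is its origin, and $x$ is the only point outside both charts.

The transition map is $\phi_1^{-1}\phi_0(a,b)=(4a/|a|^2,\,2ba^{-1})$. Its derivative at $(2,0)$ is the reflection $(\alpha,\beta)\mapsto(\alpha-2\operatorname{Re}\alpha,\beta)$. As $\HP^2$ is orientable and both charts are connected, they induce opposite orientations.
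\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
The images of the closed unit disc under $\phi_0$ and $\phi_1$ are disjoint, since $|q_1|<|q_0|$ on the first and $|q_0|<|q_1|$ on the second. Let $A$ be the complement of their interiors in $\HP^2$, and let $B=S(T_0)\times[0,1]$. Define
\[ \psi\colon\partial B\to\partial A,\qquad \psi(v,0)=\phi_0(v),\quad \psi(v,1)=\phi_1(\theta(v)). \]
By Lemmas~\ref{lem:spheres} and~\ref{lem:charts}, this is a $G$--homotopy equivalence. So $X=A\cup_\psi B$ is a finite $G$--Poincar\'e space by Proposition~\ref{prop:gluing}. Since $A^G=\{x\}$ and $B^G=\varnothing$, we have $X^G=\{x\}$.

Nonequivariantly, $\theta$ is homotopic to the identity of $S^7$. Hence $X^e$ is equivalent to the closed connected $8$--manifold obtained from $A$ by identifying $\phi_0(v)$ with $\phi_1(v)$ for all $v\in S^7$. By Lemma~\ref{lem:charts}, this identification reverses the boundary orientation. The manifold is therefore orientable. It is $\HP^2$ with an orientable $1$--handle, that is, $\HP^2\#(S^1\times S^7)$.
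\end{proof}

\subsection{Comparison with the original argument}\label{subsec:gap}

The proof in \cite{HKK24} writes $X^{C_p}\simeq\ast\sqcup Y$ with $Y^G=\varnothing$, and studies a class in $\bbZ/p^k$ which has to vanish. The point contributes a generator to this class. Step (2) of that proof claims that $Y$ contributes a multiple of $p$, which would be a contradiction. It rests on \cite[Lem.~5.2.8]{HKK24}, according to which
\[ (Y_+\otimes\HZ)^{tG}\longrightarrow(Y_+\otimes\HZ/p^{k-1})^{tG} \]
is an equivalence for compact $Y$ with $Y^G=\varnothing$, so that $p^{k-1}$ annihilates the homotopy groups of the source.

The first assertion already fails for $Y=G/C_p$, because $\widehat H^1(C_p;\bbZ)=0$ whereas $\widehat H^1(C_p;\bbZ/p^{k-1})\cong\bbZ/p$. The second holds for orbits, but it is not preserved by attaching cells.

\begin{prop}\label{prop:tate}
Let $Y$ be $S(U)$ or $S(U)\times S^1$, with trivial action on $S^1$. Then $Y^G=\varnothing$, and for every even $n$ the projection $Y\to\ast$ induces a surjection
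\[ \pi_n(Y_+\otimes\HZ)^{tG}\longrightarrow\widehat H^{-n}(G;\bbZ)\cong\bbZ/p^k. \]
\end{prop}

\begin{proof}
Since $S(U)$ maps to $S(U)\times S^1$, it suffices to treat $S(U)$. The cofibre sequence $S(U)_+\to S^0\to S^U$ and the Thom isomorphism show that the image is the kernel of multiplication by the Euler class of $U$. This class is $m^2c_1(\lambda)^2\in H^4(G;\bbZ)\cong\bbZ/p^k$, which is zero.
\end{proof}

This is exactly the case that arises in our example. For $k=2$, the subgroup $C_p$ fixes $\{x\}\sqcup\HP^1$ in $\HP^2$. The construction removes two discs from $\HP^1$ and joins the two copies of $S(U)$ by the identity. Thus $X^{C_p}\simeq\ast\sqcup(S(U)\times S^1)$.

The faulty lemma is used in \cite{HKK24} only to prove Statement H, so the general theory developed there is unaffected.

\section{Single fixed points: obstructions}\label{sec:obstructions}

We now prove what remains true. In \S\ref{subsec:localisation} we show that a single fixed point forces a certain Euler class to be nilpotent. In \S\ref{subsec:theorem} we apply this to ordinary cohomology and to K--theory. Throughout, $p$ is an odd prime and $G=C_{p^k}$.

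\subsection{A localisation argument}\label{subsec:localisation}

Let $k\geq1$, and let $R$ be a complex oriented $E_\infty$--ring. Write $R_G^*(Z)=R^*(Z_{hG})$, and let $\tau\in R^2(BG)$ be the Euler class of $\lambda^m$.

\begin{defn}
Let $X$ have a Poincar\'e datum $(\xi,c)$, with $X^e$ of formal dimension $d$. With its $G$--action, $\xi^e$ is a local system on $X_{hG}$. We say that $X$ is \emph{Borel $R$--orientable} if $R\otimes\xi^e$ is equivalent to the constant system of $R$--modules $\Sigma^{-d}R$ on $X_{hG}$.
\end{defn}

\begin{lem}[Localisation]\label{lem:localisation}
If $X$ is compact, then a power of $\tau$ annihilates $R_G^*(X,X^G)$.
\end{lem}

\begin{proof}
The claim passes to retracts, so let $X$ be a finite $G$--CW complex. A cell outside $X^G$ contributes a shift of $R^*(BH)$ for a proper subgroup $H$. Here $\tau$ acts by zero, because $\lambda^m$ is trivial on $H$. If there are $n$ such cells, the long exact sequences show that $\tau^n$ acts by zero.
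\end{proof}

\begin{prop}\label{prop:nilpotent}
Let $X$ be a compact, Borel $R$--orientable $G$--Poincar\'e space with $X^e$ of formal dimension $d>0$. If $X^G\simeq\ast$, then $\tau$ is nilpotent.
\end{prop}

\begin{proof}
Let $x$ be the fixed point. Duality with constant coefficients gives an equivalence $\sphere^{X_+}\simeq X_!\xi$ of spectra with $G$--action. Tensoring with $R$, and using compactness and the orientation, we get an equivalence
\[ R^{X_+}\simeq\Sigma^{-d}R\otimes X_+ \]
of $R$--modules with $G$--action. On homotopy fixed points, the maps $\ast\xrightarrow{x}X\to\ast$ therefore induce $R^*(BG)$--linear maps
\[ R^*(BG)\xrightarrow{\ x_!\ }R_G^{*+d}(X)\xrightarrow{\ \int\ }R^*(BG) \]
whose composite is the identity.

Put $\delta=x_!(1)$ and $\varepsilon=x^*\delta\in R^d(BG)$. The class $\delta-1\cdot\varepsilon$ restricts to zero on $X^G\simeq\{x\}$. By Lemma~\ref{lem:localisation} it is annihilated by some $\tau^n$. Applying $\int$ gives
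\begin{equation}\label{eq:key}
\tau^n\cdot\bigl(1-(\textstyle\int 1)\,\varepsilon\bigr)=0.
\end{equation}
Up to a unit, the restriction of $\varepsilon$ to a point of $BG$ is obtained by tensoring $R$ with
\[ \sphere^{-d}\simeq\xi^e_x\longrightarrow X_!\xi\simeq\sphere^{X_+}\xrightarrow{\ x^*\ }\sphere. \]
This map of spectra is null because $d>0$. So the second factor in \eqref{eq:key} is an element of $R^0(BG)$ which restricts to $1$ at a point. As $BG$ is connected, it defines an automorphism of the constant system $R$, and is thus a unit. Hence $\tau^n=0$.
\end{proof}

\subsection{The corrected theorem}\label{subsec:theorem}

\begin{thm}\label{thm:obstruction}
Let $X$ be a compact $G$--Poincar\'e space with $X^e$ of formal dimension $d>0$. Suppose that either
\begin{enumerate}
\item[(a)] $k\leq1$ and $X^e$ is $\bbZ$--orientable, or
\item[(b)] $X$ is Borel $\KU_p$--orientable.
\end{enumerate}
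Then $X^G\not\simeq\ast$.
\end{thm}

\begin{proof}
For $k=0$, this holds because a point has formal dimension $0$. For $k\geq1$ we apply Proposition~\ref{prop:nilpotent}.

In case (a), take $R=\HZ$. The covering $X^e\to X_{hG}$ has odd degree, so it is injective on $H^1(-;\bbZ/2)$. Hence $X$ is Borel $\HZ$--orientable. The class $\tau$ is not nilpotent in $H^*(BC_p;\bbZ)=\bbZ[\tau]/(p\tau)$.

In case (b), take $R=\KU_p$. Atiyah's completion theorem \cite{Ati61} gives $R^0(BG)=\bbZ_p[\lambda]/(\lambda^{p^k}-1)$, and $\tau$ is a unit multiple of $1-\lambda^m$. Under $\lambda\mapsto\zeta$, the latter maps to the nonzero element $1-\omega$ of the domain $\bbZ_p[\zeta]$. So $\tau$ is not nilpotent.
\end{proof}

\begin{cor}[\cite{AB68,CF66}]
If $G$ acts smoothly on a closed, connected, orientable manifold $M$ of positive dimension, then $M^G\not\simeq\ast$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:boundary}, $M$ is $G$--Poincar\'e with $\xi=\sphere^{-TM}$. Since $G$ has odd order, the vector bundle $(TM)_{hG}\to M_{hG}$ is orientable. Oriented vector bundles are $\KU_p$--orientable, by the spin orientation of K--theory \cite{ABS64} and the equivalence $\mathrm{MSpin}[\frac12]\simeq\mathrm{MSO}[\frac12]$. Now apply Theorem~\ref{thm:obstruction}(b).
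\end{proof}

In particular, the space of Theorem~\ref{thm:counterexample} is not Borel $\KU_p$--orientable, and it is not $G$--homotopy equivalent to any closed smooth $G$--manifold.

\begin{thebibliography}{HKK24}

\bibitem[Ati61]{Ati61} M.~F. Atiyah, \emph{Characters and cohomology of finite groups}, Publ. Math. IH\'ES 9 (1961), 23--64.

\bibitem[AB68]{AB68} M.~F. Atiyah and R.~Bott, \emph{A Lefschetz fixed point formula for elliptic complexes II. Applications}, Ann. of Math. 88 (1968), 451--491.

\bibitem[ABS64]{ABS64} M.~F. Atiyah, R.~Bott and A.~Shapiro, \emph{Clifford modules}, Topology 3, suppl.~1 (1964), 3--38.

\bibitem[Bre73]{Bre73} G.~E. Bredon, \emph{Fixed point sets of actions on Poincar\'e duality spaces}, Topology 12 (1973), 159--175.

\bibitem[Bro87]{Bro87} W.~Browder, \emph{Pulling back fixed points}, Invent. Math. 87 (1987), 331--342.

\bibitem[CF66]{CF66} P.~E. Conner and E.~E. Floyd, \emph{Maps of odd period}, Ann. of Math. 84 (1966), 132--156.

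\bibitem[HP06]{HP06} B.~Hanke and V.~Puppe, \emph{Equivariant Gysin maps and pulling back fixed points}, Trans. Amer. Math. Soc. 358 (2006), 687--702. arXiv:math/0301279.

\bibitem[HKK24]{HKK24} K.~Hilman, D.~Kirstein and C.~Kremer, \emph{Parametrised Poincar\'e duality and equivariant fixed points methods}, 2024. arXiv:2405.17641.

\bibitem[Ill78]{Ill78} S.~Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. 233 (1978), 199--220.

\bibitem[KK25]{KK25} D.~Kirstein and C.~Kremer, \emph{Semifree isovariant Poincar\'e spaces and the gap condition}, 2025. arXiv:2510.23318.

\bibitem[LMS86]{LMS86} L.~G. Lewis, J.~P. May and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[MS06]{MS06} J.~P. May and J.~Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

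\bibitem[Sch18]{Sch18} S.~Schwede, \emph{Global homotopy theory}, New Math. Monogr. 34, Cambridge Univ. Press, 2018.

\bibitem[Wal67]{Wal67} C.~T.~C. Wall, \emph{Poincar\'e complexes I}, Ann. of Math. 86 (1967), 213--245.

\bibitem[Whi41]{Whi41} J.~H.~C. Whitehead, \emph{On incidence matrices, nuclei and homotopy types}, Ann. of Math. 42 (1941), 1197--1239.

\end{thebibliography}
\end{document}
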